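\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\ut}{\widetilde{u}}
\newcommand{\Gt}{\widetilde{G}}

\begin{document}

\title[Circle actions with $n+1$ fixed points]
{A short proof of Li's theorems on Hamiltonian circle actions with $n+1$ fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a Hamiltonian circle action with exactly $n+1$ fixed points on a compact symplectic manifold of dimension $2n$. Hui Li showed that a single large weight determines the first Chern class, and that it forces all the weights, the integral cohomology ring and the total Chern class to be those of $\CP^n$ or of $\Gt_2(\R^{n+2})$ with $n\geq 3$ odd. We give a short proof which uses only Morse theory and the localization formula. It attaches two polynomials to each fixed point, one for each sign of the weights, and compares their degrees.
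\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\omega)$ be a compact symplectic manifold of dimension $2n\geq 2$, carrying a Hamiltonian circle action with moment map $\phi$. There are at least $n+1$ fixed points. Throughout the paper we assume that there are exactly $n+1$, and that $x=[\omega]$ is an integral class. By Lemma~\ref{order}, we can name the fixed points $P_0,\dots,P_n$ in such a way that the values $a_i=\phi(P_i)$ satisfy
$$a_0<a_1<\cdots<a_n.$$
We write $W_i$ for the multiset of the $n$ weights of the action on $T_{P_i}M$, and we put
$$D_i=\{a_j-a_i\mid j\neq i\}.$$

\begin{theorem}\label{thmP}
The following conditions are equivalent.
\begin{enumerate}
\item $a_n-a_0$ is a weight at some fixed point.
\item $c_1(M)=(n+1)x$.
\item $W_i=D_i$ for every $i$, as for the action on $\CP^n$ in Example~\ref{exP}.
\end{enumerate}
When they hold, the integral cohomology ring and the total Chern class of $M$ are those of $\CP^n$:
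$$H^*(M;\Z)=\Z[x]/(x^{n+1}),\qquad c(M)=(1+x)^{n+1}.$$
\end{theorem}

\begin{theorem}\label{thmQ}
If $n\leq 2$, assume that $x$ is primitive. The following conditions are equivalent.
\begin{enumerate}
\item The numbers $a_{n-1}-a_0$ and $a_n-a_1$ are equal, their common value is a weight at some fixed point, and $a_n-a_0$ is a weight at no fixed point.
\item $c_1(M)=nx$.
\item $n\geq 3$ is odd, $a_i+a_{n-i}$ does not depend on $i$, and each $W_i$ is obtained from $D_i$ by halving the element $a_{n-i}-a_i$, as for the action on $\Gt_2(\R^{n+2})$ in Example~\ref{exQ}.
\end{enumerate}
When they hold, the integral cohomology ring and the total Chern class of $M$ are those of $\Gt_2(\R^{n+2})$:
$$H^*(M;\Z)=\Z[x,y]/\big(x^{\frac{n+1}{2}}-2y,\ y^2\big),\qquad c(M)=\frac{(1+x)^{n+2}}{1+2x}.$$
\end{theorem}

These are the main results of Li \cite{Li}. Theorem 1 of \cite{Li} consists of the two equivalences $(1)\Leftrightarrow(2)$ for primitive $x$, together with the fact that the differences $a_j-a_i$, $j\neq i$, are nonzero integers. Theorems 2 and 3 of \cite{Li} derive the weights, the ring and the Chern class from the two conditions (1).

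One correction is needed. In the arXiv version of \cite{Li}, Theorem 3 does not ask $x$ to be primitive in low dimensions. This is harmless for $n=1$, where condition (1) of Theorem~\ref{thmQ} never holds, since $0$ is not a weight. For $n=2$ the assumption cannot be dropped. Take the action $[z_0:\lambda z_1:\lambda^2z_2]$ on $\CP^2$, with $x$ twice the positive generator. Then $(a_0,a_1,a_2)=(0,2,4)$ and the weights that occur are $\pm1,\pm2$. So (1) holds, although $n$ is even.

Two proofs of these results are known. The one in \cite{Li} decides, weight by weight, which pairs of fixed points are joined in the isotropy submanifolds, and it needs a long case analysis for Theorem~\ref{thmQ}. The other, also pointed out in \cite{Li}, passes from (1) to (2) and then applies the theorems of Hattori \cite{H}, which hold for almost complex manifolds and rest on equivariant $K$-theory. Hattori works with the quotients
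$$f_i(z)=\frac{\prod_{j\neq i}(1-z^{a_j-a_i})}{\prod_{w\in W_i}(1-z^w)}.$$
Such quotients, and their study at roots of unity, go back to Petrie \cite{P}. Charton \cite{C} shortened Hattori's argument for $\CP^n$ under the additional hypothesis that $M$ has a toric one-skeleton, still using his $K$-theoretic lemma.

We also use the $f_i$, but we need neither $K$-theory nor a matching of weights with pairs of fixed points. The new point is that, in the Hamiltonian case, $f_i$ splits into a polynomial in $z$, made from the positive weights, and a polynomial in $z^{-1}$, made from the negative weights. The class $c_1(M)$ gives the difference of their degrees. So it suffices to show that one of the two factors is trivial, and a short induction does this. The splitting comes from an inequality of Tolman \cite{T}, and the step from (1) to (2) follows an idea of Li. We include proofs of both.

Section~\ref{prelim} collects the general facts we use. Section~\ref{basic} describes the two models and the splitting of $f_i$. Section~\ref{c1} passes from the large weight to $c_1(M)$, and Section~\ref{weights} from $c_1(M)$ to all the weights. Section~\ref{ring} computes the ring and the Chern class and completes the proofs.

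\section{Preliminaries}\label{prelim}

In this section, $(X,\omega)$ is a compact Hamiltonian $S^1$-manifold of dimension $2q$, not necessarily connected, with moment map $\phi$ and isolated fixed points. We recall three standard facts; see \cite[Section 2]{T}.

First, $\phi$ is a Morse function whose critical points are the fixed points, and the index of a fixed point is twice its number of negative weights. Let $t$ be the standard generator of $H^2_{S^1}(\mathrm{pt};\Z)$. The class $[\omega]$ has an extension $\ut\in H^2_{S^1}(X;\R)$ with $\ut|_P=-\phi(P)t$ at each fixed point $P$.

Second, if a class in $H^*_{S^1}(X;\R)$ vanishes at all fixed points $Q$ with $\phi(Q)<\phi(P)$, then its restriction to $P$ is divisible by the equivariant Euler class of the negative weight spaces at $P$. This is part of Kirwan's equivariant Morse theory \cite{K}.

Third, the localization formula \cite{AB,BV} states that $\int_X\alpha=\sum_P\alpha|_P/(e_X(P)\,t^q)$ for $\alpha\in H^*_{S^1}(X;\R)$, where $e_X(P)$ is the product of the weights of $T_PX$. For real numbers $b_1,\dots,b_s$ and $\alpha=\prod_l(\ut+b_lt)$, it gives
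\begin{equation}\label{loc}
\sum_{P\in X^{S^1}}\frac{\prod_{l=1}^s\big(b_l-\phi(P)\big)}{e_X(P)}=
\begin{cases}0&\text{if } s<q,\\ \int_X\omega^q&\text{if } s=q.\end{cases}
\end{equation}

The next lemma is \cite[Lemma 3.1]{T} for isolated fixed points.

\begin{lemma}\label{index}
The number of negative weights at a fixed point $P$ is at most the number of fixed points $Q$ with $\phi(Q)<\phi(P)$. The number of positive weights is at most the number of those with $\phi(Q)>\phi(P)$. In particular, each component of $X$ has at least $q+1$ fixed points.
\end{lemma}

\begin{proof}
Suppose that $P$ has $\nu$ negative weights, and let $Q_1,\dots,Q_s$ be the fixed points strictly below $P$. The class $\prod_l(\ut+\phi(Q_l)t)$ vanishes at all of them, so its restriction to $P$ is divisible by $t^\nu$. This restriction is a nonzero multiple of $t^s$, so $\nu\leq s$. For the positive weights, reverse the action.
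\end{proof}

\section{Examples and basic results}\label{basic}

In both examples, $\omega$ is induced by the Fubini--Study form, scaled so that $x$ is the hyperplane class.

\begin{example}\label{exP}
Given integers $a_0<\cdots<a_n$, let $\lambda\in S^1$ act on $\CP^n$ by multiplying the coordinate $z_i$ by $\lambda^{a_i}$. The fixed points are the coordinate points $P_i$. We have $\phi(P_i)=a_i$ and $W_i=D_i$, and the total Chern class is $(1+x)^{n+1}$.
\end{example}

\begin{example}\label{exQ}
Let $n\geq3$ be odd. The Grassmannian $\Gt_2(\R^{n+2})$ of oriented planes is the quadric
$$\Big\{z_*^2+\sum_{i<n/2}z_iz_{n-i}=0\Big\}\subset\CP^{n+1}.$$
Given integers $a_0<\cdots<a_n$ with $a_{n-i}=-a_i$, let $\lambda$ fix $z_*$ and multiply $z_i$ by $\lambda^{a_i}$. The fixed points on the quadric are the coordinate points $P_0,\dots,P_n$, and $\phi(P_i)=a_i$. The weights of $\CP^{n+1}$ at $P_i$ are $D_i\cup\{-a_i\}$, and the weight normal to the quadric is $-2a_i$. So $W_i$ is $D_i$ with $-2a_i$ replaced by $-a_i$. The total Chern class is $(1+x)^{n+2}/(1+2x)$.
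\end{example}

We now return to $M$. Let $\Gamma_i$ be the sum of the weights at $P_i$.

\begin{lemma}\label{order}
The manifold $M$ is connected, the values $a_i$ are distinct, and $P_i$ has exactly $i$ negative weights. We have $H^{2i}(M;\Z)\cong\Z$ for $0\leq i\leq n$, and the odd cohomology vanishes. Moreover, $c_1(M)=kx$ for a rational number $k$, and $\Gamma_i+ka_i$ does not depend on $i$.
\end{lemma}

\begin{proof}
Connectedness follows from Lemma~\ref{index}. By the same lemma, a fixed point with $\nu$ negative weights has at least $\nu$ fixed points strictly below it and at least $n-\nu$ strictly above it. As there are only $n$ other fixed points, the first claim follows. So $\phi$ has one critical point of each even index, which gives the cohomology groups and the number $k$. The class $c_1^{S^1}(M)-k\ut$ vanishes in ordinary cohomology, so it is a multiple of $t$. Its restriction to $P_i$ is $(\Gamma_i+ka_i)t$.
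\end{proof}

For $m\geq1$, let $W_i(m)$ be the multiset of the weights at $P_i$ which are divisible by $m$, and let $M^{\Z_m}$ be the set of all points fixed by $\Z_m\subset S^1$. Each component of $M^{\Z_m}$ is a compact Hamiltonian $S^1$-manifold. The component through $P_i$ has weights $W_i(m)$ at $P_i$.

\begin{lemma}\label{mod}
If $P_i$ and $P_j$ lie in one component of $M^{\Z_m}$, then $a_j-a_i\in m\Z$, and the multisets $W_i$ and $W_j$ agree modulo $m$. In particular, all differences $a_j-a_i$ are integers.
\end{lemma}

\begin{proof}
Join $P_i$ to $P_j$ by a path in the component. Rotating the path by $S^1/\Z_m$ sweeps out a sphere on which the integral class $x$ takes the value $\pm(a_j-a_i)/m$. The weights agree modulo $m$ because the representation of $\Z_m$ on the fibers of $TM$ is constant along the component. For the last claim, take $m=1$.
\end{proof}

The {\bf class of $i$ modulo $m$} is the set $S=\{j\mid a_j\equiv a_i \bmod m\}$. Whenever $i$ and $m$ are fixed, we write $N$ for the number of elements of $S$, and $r$ for the number of those which are smaller than $i$. We call $S$ {\bf full} if $W_j(m)$ has $N-1$ elements for some $j\in S$.

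\begin{lemma}\label{count}
The multiset $W_i(m)$ has at most $r$ negative elements and at most $N-1-r$ positive elements. If $S$ is full, then both bounds are attained, and the points $P_j$ with $j\in S$ are the fixed points of a single component of $M^{\Z_m}$, of dimension $2(N-1)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{mod}, a component which contains one $P_j$ with $j\in S$ contains no $P_l$ with $l\notin S$. So the bounds follow from Lemma~\ref{index}, applied to the component through $P_i$. If $S$ is full, some such component has dimension $2(N-1)$. It has at least $N$ fixed points, so it contains every $P_j$ with $j\in S$. Then $W_i(m)$ has $N-1$ elements, and both bounds are attained.
\end{proof}

We factor $f_i=f_i^+f_i^-$, where
$$f_i^+(z)=\frac{\prod_{j>i}(1-z^{a_j-a_i})}{\prod_{w\in W_i,\,w>0}(1-z^w)},\qquad
f_i^-(z)=\frac{\prod_{j<i}(1-z^{a_j-a_i})}{\prod_{w\in W_i,\,w<0}(1-z^w)}.$$
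Note that $f_0^-=f_n^+=1$.

\begin{lemma}\label{poly}
The function $f_i^+$ is a polynomial in $z$, and $f_i^-$ is a polynomial in $z^{-1}$. Both are monic with constant term $1$. Their degrees $d_i^+$ and $d_i^-$ satisfy
\begin{equation}\label{deg}
d_i^+-d_i^-=\kappa-(n+1-k)a_i,
\end{equation}
where $\kappa$ does not depend on $i$. Moreover, $f_i^-=1$ if $W_i(m)$ has $r$ negative elements for every $m$.
\end{lemma}

\begin{proof}
At a primitive $m$-th root of unity, $1-z^w$ has a simple zero if $m\mid w$, and no zero otherwise. So the order of $f_i^-$ there is $r$ minus the number of negative elements of $W_i(m)$, and the order of $f_i^+$ is $N-1-r$ minus the number of positive elements. These orders are nonnegative by Lemma~\ref{count}, so we have polynomials. They have constant term $1$, and they are monic because each numerator has as many factors as its denominator. If all the orders of $f_i^-$ are zero, it has no roots, so it equals $1$. Finally, $d_i^+-d_i^-=\sum_j(a_j-a_i)-\Gamma_i$, and Lemma~\ref{order} gives \eqref{deg}.
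\end{proof}

To recover weights from these polynomials, we will use the fact that a finite multiset $U$ of positive integers is determined by $\prod_{u\in U}(1-z^u)$. Indeed, the lowest nonconstant term shows the least element of $U$; divide by its factor and repeat.

\section{From the large weight to $c_1(M)$}\label{c1}

Put $L=a_n-a_0$. The following lemma is a variant of \cite[Lemma 4.2]{Li}.

\begin{lemma}\label{large}
Let $w$ be the largest absolute value of a weight of the action. If $w>L/2$, then there are $i<j$ with $w=a_j-a_i\in W_i$ and $k=j-i+1$.
\end{lemma}

\begin{proof}
Some component of $M^{\Z_w}$ has positive dimension, and so has at least two fixed points. Since $2w>L$, it has exactly two, say $P_i$ and $P_j$, with $a_j-a_i=w$. By Lemma~\ref{count}, $W_i(w)=\{w\}$ and $W_j(w)=\{-w\}$. Replace each weight at these two points by its residue in $[0,w)$. This adds $w$ to each negative weight, turns the weight $w$ into $0$, and changes nothing else. The two multisets of residues agree by Lemma~\ref{mod}, so
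$$\Gamma_i+iw-w=\Gamma_j+jw.$$
On the other hand, $\Gamma_i-\Gamma_j=kw$ by Lemma~\ref{order}.
\end{proof}

\begin{proposition}\label{onetwo}
In each of Theorems~\ref{thmP} and \ref{thmQ}, (1) implies (2).
\end{proposition}

\begin{proof}
If $L$ is a weight, Lemma~\ref{large} applies with $w\geq L$. So $(i,j)=(0,n)$ and $k=n+1$.

Now assume condition (1) of Theorem~\ref{thmQ}. Then $n\geq 2$, and the weight $v=a_{n-1}-a_0=a_n-a_1$ satisfies $2v=L+a_{n-1}-a_1$. If $n\geq3$, then $w\geq v>L/2$, so Lemma~\ref{large} applies. Here $(i,j)\neq(0,n)$, since $L$ is not a weight, and $a_j-a_i\geq v$. So $(i,j)$ is $(0,n-1)$ or $(1,n)$, and $k=n$.

If $n=2$, then $v=L/2$ and $L$ is the only difference larger than $v$. So $w\leq v$ by Lemma~\ref{large}. Then \eqref{loc} gives
$$\int_Mx^2=\frac{(a_1-a_0)(a_2-a_0)}{e_M(P_0)}\geq\frac{2v^2}{v^2}=2.$$
But $x$ generates $H^2(M;\Z)$, so $\int_Mx^2=1$ by Poincar\'e duality. Hence this case does not occur.
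\end{proof}

\section{From $c_1(M)$ to all the weights}\label{weights}

\subsection{The case $c_1(M)=(n+1)x$}

\begin{proposition}\label{propP}
If $k=n+1$, then $W_i=D_i$ for every $i$.
\end{proposition}

\begin{proof}
By \eqref{deg}, $d_0^+=\kappa=-d_n^-$. So $\kappa=0$, and $d_i^+=d_i^-$ for every $i$.

We use induction on $i$. Assume that $W_j=D_j$ for all $j<i$. For any $m$, either $r=0$, or the class of $i$ contains some $j<i$ and is therefore full. In both cases $W_i(m)$ has $r$ negative elements, by Lemma~\ref{count}. So $f_i^-=1$. Then $d_i^+=d_i^-=0$, so $f_i^+=1$ as well, and $W_i=D_i$.
\end{proof}

\subsection{The case $c_1(M)=nx$}

Assume now that $k=n$. After adding a constant to $\phi$, equation \eqref{deg} becomes
\begin{equation}\label{degQ}
d_i^+-d_i^-=-a_i.
\end{equation}
In particular, the $a_i$ are integers, and $a_0\leq0\leq a_n$. Reversing the action preserves this normalization. We call $P_i$ {\bf standard} if $-2a_i\in D_i$ and $W_i$ is $D_i$ with $-2a_i$ replaced by $-a_i$. The condition $-2a_i\in D_i$ means that $a_i\neq0$ and that $-a_i$ is one of $a_0,\dots,a_n$.

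We first compare the $f_i$ at different points. The congruence below also follows from the $K$-theory in \cite{H}; we prove it directly.

\begin{lemma}\label{cong}
If $i\neq j$ and $\zeta^{a_j-a_i}=1$, then $f_i(\zeta)=f_j(\zeta)$.
\end{lemma}

\begin{proof}
Let $m$ be the order of $\zeta$, so that $i$ and $j$ lie in one class $S$ modulo $m$. For $l\in S$, the order of $f_l$ at $\zeta$ is $N-1-|W_l(m)|$. If $S$ is not full, both values are therefore $0$. If $S$ is full, let $C$ be the component given by Lemma~\ref{count}. When $m$ divides $u$ and $w$, the quotient $(1-z^u)/(1-z^w)$ has the value $u/w$ at $\zeta$. So for $l\in S$,
$$f_l(\zeta)=\frac{\prod_{s\in S\setminus\{l\}}(a_s-a_l)}{e_C(P_l)}\cdot
\frac{\prod_{s\notin S}(1-\zeta^{a_s-a_l})}{\prod_{w\in W_l,\ m\nmid w}(1-\zeta^w)}.$$
The first fraction equals $\int_C\omega^{N-1}$, by \eqref{loc} for the numbers $a_s$ with $s\in S\setminus\{l\}$. The second does not depend on $l\in S$, by Lemma~\ref{mod}.
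\end{proof}

\begin{lemma}\label{pair}
Let $i<j$ and $a_i\leq0\leq a_j$. If $f_i^-=f_j^+=1$, then $P_i$ and $P_j$ are standard.
\end{lemma}

\begin{proof}
By \eqref{degQ}, $f_i=f_i^+$ has degree $-a_i$ in $z$, and $f_j=f_j^-$ has degree $a_j$ in $z^{-1}$. So $z^{a_j}(f_i-f_j)$ is a polynomial of degree at most $a_j-a_i$. By Lemma~\ref{cong}, it equals $\alpha(z^{a_j-a_i}-1)$ for a constant $\alpha$. Thus
$$f_i^+-\alpha z^{-a_i}=f_j^--\alpha z^{-a_j}.$$
The left side is a polynomial in $z$ and the right side is a polynomial in $z^{-1}$, so both equal a constant $\beta$. At least one of $f_i^+$ and $f_j^-$ has positive degree. It is monic with constant term $1$, so $\alpha=\beta=1$. Hence
$$f_i^+=1+z^{-a_i},\qquad f_j^-=1+z^{-a_j}.$$
As both constant terms are $1$, neither $a_i$ nor $a_j$ is zero. Now $f_i^+=(1-z^{-2a_i})/(1-z^{-a_i})$ and $f_i^-=1$ give the equality of multisets
$$D_i\cup\{-a_i\}=W_i\cup\{-2a_i\}.$$
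So $P_i$ is standard. The same argument applies to $P_j$.
\end{proof}

\begin{proposition}\label{propQ}
If $k=n$, then every $P_i$ is standard. Consequently $n$ is odd and $a_{n-i}=-a_i$ for every $i$.
\end{proposition}

\begin{proof}
By Lemma~\ref{pair}, $P_0$ and $P_n$ are standard. We continue by downward induction on $|a_i|$. Let $0<i<n$, and assume that $P_j$ is standard whenever $|a_j|>|a_i|$. Reversing the action if necessary, we may suppose that $a_i\leq0$. By Lemma~\ref{pair} for the pair $(i,n)$, it suffices to prove that $f_i^-=1$. So we fix $m$, let $\nu\leq r$ be the number of negative elements of $W_i(m)$, and show that $\nu=r$.

This is clear if $r=0$ or if the class $S$ of $i$ is full. Otherwise choose $j\in S$ with $j<i$. The point $P_j$ is standard and $S$ is not full, so $m$ divides $2a_j$ but not $a_j$. As $a_i\equiv a_j \bmod m$, it follows that $a_j<a_i<0$. Define $j'$ by $a_{j'}=-a_j$. Then $j'\in S$, the point $P_{j'}$ is standard, and
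$$W_l(m)=\big\{a_s-a_l\mid s\in S\setminus\{j,j'\}\big\}\qquad\text{for } l=j,j'.$$
So the union $X$ of the components of $M^{\Z_m}$ through $P_j$ and $P_{j'}$ has dimension $2(N-2)$. Apply \eqref{loc} to $X$ and the $N-3$ numbers $a_s$ with $s\in S\setminus\{i,j,j'\}$. The sum is zero, and only $P_i$, $P_j$ and $P_{j'}$ can contribute to it. The last two contribute
$$\frac1{a_i-a_j}+\frac1{a_i+a_j}=\frac{2a_i}{a_i^2-a_j^2}>0.$$
Therefore $P_i$ lies in $X$, and its contribution
$$\frac{\prod_{s\in S\setminus\{i,j,j'\}}(a_s-a_i)}{e_X(P_i)}$$
is negative. The numerator has $r-1$ negative factors and the denominator has $\nu$, so $\nu\neq r-1$. On the other hand, $W_i(m)$ has $N-2$ elements, of which at most $N-1-r$ are positive, so $\nu\geq r-1$. Hence $\nu=r$, and the induction is complete.

Finally, the set $\{a_0,\dots,a_n\}$ is now symmetric about $0$ and does not contain $0$. This gives the last claim.
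\end{proof}

\section{From the weights to the ring $H^*(M;\Z)$ and to $c(M)$}\label{ring}

That the weights determine these two invariants was shown by Tolman \cite{T}. In our cases the argument is brief.

\begin{proposition}\label{ringchern}
If condition (3) of Theorem~\ref{thmP} or of Theorem~\ref{thmQ} holds, then $H^*(M;\Z)$ and $c(M)$ are as stated in that theorem.
\end{proposition}

\begin{proof}
By \eqref{loc}, $\int_Mx^n=\prod_{j>0}(a_j-a_0)/e_M(P_0)$. This is $1$ in the first case and $2$ in the second. Write $x^i=\delta_i\alpha_i$, where $\alpha_i$ generates $H^{2i}(M;\Z)$ and $\delta_i$ is a positive integer. Since $x\alpha_i$ is integral, $\delta_i$ divides $\delta_{i+1}$ for $i<n$. By Poincar\'e duality, $\delta_i\delta_{n-i}=\int_Mx^n$. So in the first case all $\delta_i$ equal $1$. In the second, $\delta_i=1$ for $i<n/2$ and $\delta_i=2$ for $i>n/2$. This gives the two rings, with $y=\alpha_{(n+1)/2}$.

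After adding a constant to $\phi$, the numbers $a_i$ and the multisets $W_i$ are those of an action in Example~\ref{exP} or Example~\ref{exQ}. Let $\sigma_s$ be the $s$-th elementary symmetric polynomial. By the localization formula,
$$\int_Mc_s(M)\,x^{n-s}=\sum_{i=0}^n\frac{\sigma_s(W_i)\,(-a_i)^{n-s}}{\sigma_n(W_i)}.$$
So these numbers, including $\int_Mx^n$, are the same for $M$ and for the model. Since $c_s(M)$ is a rational multiple of $x^s$, it is the same multiple as in the model.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thmP} and \ref{thmQ}]
In both theorems, (1) implies (2) by Proposition~\ref{onetwo}, and (2) implies (3) by Propositions~\ref{propP} and \ref{propQ}. In Theorem~\ref{thmQ} the value $n=1$ is excluded here, because then $M=S^2$ and $c_1(M)=2x$ for primitive $x$.

Conversely, (3) implies (1) by inspection. In Theorem~\ref{thmP}, $a_n-a_0\in W_0$. In Theorem~\ref{thmQ}, $a_n-a_1=a_{n-1}-a_0\in W_0$, and every weight is smaller than $a_n-a_0$. The remaining assertions are Proposition~\ref{ringchern}.
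\end{proof}

\end{document}
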